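\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newcommand{\fnc}[1]{\mathcal{#1}}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\poly}[1]{\mathbb{P}_{#1}}
\newcommand{\diff}{\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Summation by Parts is Necessary for Stable Collocated Discretizations of Linear Second-Order Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diagonal-norm summation by parts (SBP) is the standard means of proving that a high-order discretization with variable coefficients is stable. This work establishes converse theorems. Stability is taken to mean only that no mode grows exponentially, whatever the nodal values of the coefficients; no norm is assumed. For scalar anisotropic diffusion, a discrete gradient and divergence that meet a rank condition are stable if and only if they satisfy SBP in positive diagonal norms. For parabolic systems, degree $p$ collocation on simplices can be stabilized only if the nodes carry a nonnegative cubature rule of degree $2p-1$; otherwise, one growing mode defeats every interior penalty at once. For the scalar wave equation with variable density and potential, every stable irreducible scheme is symmetric in a diagonal norm. It follows that the usual nodal triangles and tetrahedra are unstable at every degree $p\ge2$, that no placement of $\dim\poly{p}$ nodes is stable when $p$ is large, and that the order barrier for diagonal-norm boundary closures is a barrier for stability itself.
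\end{abstract}

\section{Introduction}

Summation-by-parts (SBP) operators~\cite{KS,SN} reproduce integration by parts on a set of nodes, and thereby transfer energy estimates from a partial differential equation (PDE) to its discretization. Yan, Crean, and Hicken~\cite{YCH} used this property to treat diffusion with a variable tensor coefficient on unstructured grids. They showed that any multidimensional diagonal-norm SBP operator with a suitable face decomposition can be given interior penalties that make it stable without exact integration. Recent convergence theorems for entropy-stable schemes likewise take the SBP property as a hypothesis~\cite{Ranocha,WDZ}.

This hypothesis is costly. A diagonal-norm operator of degree $p$ requires a positive cubature rule of degree $2p-1$ on its nodes~\cite{HDZ,GNO}, and a diagonal-norm finite-difference operator has only half its interior order at the boundary~\cite{KS,MN}. Many methods in common use do not pay this price. Examples include nodal discontinuous Galerkin (DG) and flux reconstruction methods with $\dim\poly{p}$ nodes per simplex~\cite{HW}, and finite differences with full norms. These methods are prone to aliasing instabilities~\cite{KirbySherwin,MA}, and experiments suggest that good cubature nodes help~\cite{WV}.

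It is natural to ask whether such instabilities could be cured by better nodes, correction functions, or penalties. In other words, is diagonal-norm SBP only a convenient route to a proof, or is it forced by stability? The necessity results known to us do not decide this, because they start from a norm. They show that a diagonal norm must be a cubature rule~\cite{HDZ,GNO}, or that the usual energy estimate on transformed grids needs a diagonal norm~\cite{Svard}. Matrix theory even suggests that there is no converse, since stability under all positive diagonal scalings does not in general imply the existence of a diagonal Lyapunov function~\cite{Kushel}.

The present work makes the following contributions.
\begin{enumerate}
\item For scalar anisotropic diffusion in flux form, we prove under a rank condition that the absence of growing modes is \emph{equivalent} to diagonal-norm SBP (Theorem~\ref{thm:flux}).
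\item For parabolic systems, we prove that a nonnegative cubature rule of degree $2p-1$ is necessary for \emph{any} interior penalty, linear or nonlinear, to be stable (Theorem~\ref{thm:penalty}).
\item For the scalar wave equation, we characterize stability for an arbitrary matrix (Theorem~\ref{thm:wave}). The matrix analysis in this step is, in substance, due to Al~Ahmadieh and Vinzant~\cite{AV}.
\item We deduce that stable high-degree collocation for the wave equation needs about $9\%$ more nodes than $\dim\poly{p}$ on triangles, and about $25\%$ more on tetrahedra, at the least (Theorem~\ref{thm:nodes}). We also deduce that no stable boundary closure exceeds half the interior order, for interior orders six and higher (Theorem~\ref{thm:barrier}).
\end{enumerate}
These results concern robustness on a given grid. The destabilizing coefficients vary from node to node, as they do in an under-resolved simulation. We make no claim about a fixed smooth coefficient under refinement.

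Section~\ref{sec:discrete} defines the model problems and the discretizations. The three necessity theorems are proved in Sections~\ref{sec:flux}, \ref{sec:penalty}, and~\ref{sec:wave}. Section~\ref{sec:methods} applies them to existing methods, and Section~\ref{sec:conclude} gives a summary.

\section{Collocated discretizations of second-order PDEs}\label{sec:discrete}

\subsection{Notation}

We write $\fnc{U}$ for a function, $\bm{u}$ for its nodal values, and $\mat{A}$ for a matrix. The space $\poly{p}$ consists of the polynomials of total degree at most $p$ in $d$ variables, with $\poly{p}=\{0\}$ for $p<0$. A square matrix is irreducible if the directed graph of its nonzero entries is strongly connected.

A simplex $\kappa$ has vertices $z_0,\dots,z_d$ and barycentric coordinates $\lambda_0,\dots,\lambda_d$. We set
\[
\fnc{B}=\lambda_0\lambda_1\cdots\lambda_d,\qquad t_k=z_k-z_0,\qquad \partial_k=t_k\cdot\nabla\quad(1\le k\le d).
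\]
Thus $\partial_k\lambda_k=1$, $\partial_k\lambda_0=-1$, and $\partial_k\lambda_j=0$ otherwise. The nodes $x_i$ of an element lie in the closed simplex. They \emph{carry} a nonnegative (resp.\ positive) cubature rule of degree $n$ if there are weights $w_i\ge0$ (resp.\ $w_i>0$) such that $\sum_iw_i\fnc{F}(x_i)=\int_\kappa\fnc{F}$ for all $\fnc{F}\in\poly{n}$.

\subsection{The model PDEs}

The first model is the parabolic equation
\begin{equation}\label{eq:heat}
\rho\,\frac{\partial\fnc{U}}{\partial t}=\nabla\cdot(\Lambda\nabla\fnc{U}).
\end{equation}
If $\fnc{U}$ has $m$ components, then $\rho(x)$ and $\Lambda(x)$ are symmetric positive-definite (SPD) matrices of size $m$ and $md$, respectively. The scalar case is $m=1$. The second model is the scalar wave equation
\begin{equation}\label{eq:wave}
\rho\,\frac{\partial^2\fnc{U}}{\partial t^2}=\Delta\fnc{U}-V\fnc{U},\qquad \rho(x)>0,\quad V(x)\ge0 .
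\end{equation}
With periodic, homogeneous Dirichlet, or homogeneous Neumann conditions, both equations have a non-increasing energy for all such coefficients.

A discretization sees the coefficients through their nodal values $\rho_i$, $\Lambda_i$, and $V_i$. Coincident nodes of adjacent elements are regarded as distinct. We write $\mat{P}=\mathrm{diag}(\rho_i)$ and $\mat{V}=\mathrm{diag}(V_i)$.

\begin{definition}\label{def:stable}
A semi-discretization is \emph{stable} if, for every admissible choice of nodal coefficients, it has no solution $e^{st}\bm{u}$ with $\bm{u}\ne\bm{0}$ and $\operatorname{Re}s>0$.
\end{definition}

This is a weak requirement. It permits polynomial growth, and it permits a different Lyapunov function, of any form, for each choice of coefficients.

\subsection{Flux-form discretizations}

Consider the scalar case of~\eqref{eq:heat}, with $N$ unknowns and $M\ge N$ flux points. Let $\mat{G}_j\in\mathbb{R}^{d\times N}$ give the discrete gradient at flux point $j$. Let $\mat{D}_j\in\mathbb{R}^{N\times d}$ give the contribution of the flux at that point to the discrete divergence. Boundary and interface terms are included in these matrices, which do not depend on the coefficients. The discretization is
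\begin{equation}\label{eq:flux}
\mat{P}\frac{\diff\bm{u}}{\diff t}=\sum_{j=1}^M\mat{D}_j\Lambda_j\mat{G}_j\bm{u}.
\end{equation}
This is the form of ``first-derivative twice'' schemes, and of the first Bassi--Rebay (BR1) and local DG schemes without additional penalties. No relation between $\mat{G}_j$ and $\mat{D}_j$ is assumed. We set $\mat{B}_j=-\mat{D}_j^T$.

\begin{definition}\label{def:nondeg}
The discretization~\eqref{eq:flux} is \emph{nondegenerate} if no $\mat{G}_j$ or $\mat{B}_j$ vanishes, and there is a set $T$ of $N$ flux points with the following property. For every nonempty $S\subset T$, the rows of the matrices $\{\mat{G}_j\}_{j\in S}$ span a space of dimension at least $\min(|S|+1,N)$, and so do the rows of $\{\mat{B}_j\}_{j\in S}$.
\end{definition}

A gradient has $d|S|$ components on $S$, and the definition asks that only $|S|+1$ of them be independent. For $d\ge2$ this holds for generic matrices.

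There is a simple test when $M=N$. Let $\mat{G}^{(a)}$ be the $N\times N$ matrix for the $a$th component of the gradient, and suppose that $\mat{G}^{(1)}$ is invertible. The rows on $S$ then have rank exactly $|S|$ if and only if every $\mat{G}^{(a)}(\mat{G}^{(1)})^{-1}$ vanishes on $S\times S^c$. Hence, the condition on the gradient holds if the graphs of these matrices have a strongly connected union. For example, it holds in $d\ge2$ for the tensor-product gradient built from any invertible, irreducible, one-dimensional difference matrix with a nonzero diagonal entry. The same test applies to the $\mat{B}_j$.

\subsection{Interior-penalty discretizations}

Now consider~\eqref{eq:heat} on a conforming simplicial mesh. The discretizations in~\cite{YCH}, with the factor $\rho$ included, have the elementwise form
\begin{equation}\label{eq:sat}
\mat{P}\frac{\diff\bm{u}_\kappa}{\diff t}=\sum_{a,b=1}^d\mat{D}^{(a)}_\kappa\mat{\Lambda}_{ab}\mat{D}^{(b)}_\kappa\bm{u}_\kappa-\bm{s}_\kappa(\bm{u}).
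\end{equation}
The differentiation and face-extrapolation matrices are exact on $\poly{p}$. The simultaneous approximation term (SAT) $\bm{s}_\kappa$ is a combination of the jumps in the solution and in the normal flux. We use only one property of~\eqref{eq:sat}.

\begin{definition}\label{def:colloc}
A scheme $\mat{P}\,\diff\bm{u}/\diff t=\bm{r}(\bm{u})$ is \emph{collocated of degree $p$} if the following holds. Let $\fnc{U}$ be continuous and piecewise in $\poly{p}$. Let $\fnc{Q}$ be a flux that is piecewise in $\poly{p}$ and has a continuous normal component. If $\Lambda_i\nabla\fnc{U}(x_i)=\fnc{Q}(x_i)$ at every node, then $\bm{r}(\bm{u})_i=\nabla\cdot\fnc{Q}(x_i)$ at every node.
\end{definition}

In this situation all jumps vanish, so~\eqref{eq:sat} is collocated of degree $p$ for every choice of SAT coefficients. The same is true of nodal DG and flux reconstruction schemes that evaluate the flux at their nodes, with any interface fluxes and correction functions. The map $\bm{r}$ may be nonlinear, and it may depend on the coefficients in any way.

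\section{Stability analysis of flux-form discretizations}\label{sec:flux}

Stability yields a sign condition on a determinant. The following lemma converts such a sign condition into an identity.

\begin{lemma}\label{lem:sign}
Let $f\not\equiv0$ and $g$ be real polynomials in several blocks of variables, and let each be affine in every block. If $fg\ge0$ everywhere, then $g=cf$ for a constant $c\ge0$.
\end{lemma}

\begin{proof}
Suppose first that there is one block. If $f$ is not constant, it changes sign across its zero hyperplane. Then $g$ vanishes on that hyperplane and is a multiple of $f$. If $f$ is a nonzero constant, then $g$ has one sign and is constant too. In the general case, this shows that $g/f$ is independent of each block when the other blocks are fixed at generic values. All partial derivatives of the rational function $g/f$ therefore vanish.
\end{proof}

We also need Rado's theorem~\cite{Rado}: subspaces $E_1,\dots,E_N$ contain linearly independent vectors, one from each, if and only if every $n$ of them span a space of dimension at least $n$.

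\begin{theorem}\label{thm:flux}
Suppose that~\eqref{eq:flux} is nondegenerate, and let $\mat{L}(\Lambda)=\sum_j\mat{B}_j^T\Lambda_j\mat{G}_j$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] The discretization is stable.
\item[(ii)] $\det(\mat{P}+\mat{L}(\Lambda))\ge0$ for all $\rho_i\ge0$ and all positive semi-definite $\Lambda_j$.
\item[(iii)] There are a positive diagonal matrix $\mat{H}$ and weights $w_j>0$ such that
\begin{equation}\label{eq:SBP}
\mat{H}\mat{D}_j+w_j\mat{G}_j^T=\mat{0},\qquad j=1,\dots,M .
\end{equation}
\end{enumerate}
\end{theorem}

The identity~\eqref{eq:SBP} is summation by parts for the whole domain. It states that $\bm{u}^T\mat{H}\sum_j\mat{D}_j\bm{q}_j=-\sum_jw_j\,\bm{q}_j\cdot\mat{G}_j\bm{u}$ for all solutions $\bm{u}$ and all fluxes $\bm{q}$.

\begin{proof}
If (iii) holds, then
\[
\frac12\frac{\diff}{\diff t}\bm{u}^T\mat{H}\mat{P}\bm{u}=-\sum_jw_j(\mat{G}_j\bm{u})^T\Lambda_j\mat{G}_j\bm{u}\le0,
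\]
which gives (i). If (i) holds, then $\det(s\mat{P}+\mat{L}(\Lambda))$ has no zero for $s>0$, and it is positive for large $s$. It is therefore positive at $s=1$, and (ii) follows by continuity. We prove that (ii) implies (iii) in three steps. Number the flux points so that $T=\{1,\dots,N\}$.

\emph{Step 1: rank-one tensors.} Take a list $J=(j_1,\dots,j_N)$ of flux points, with repetition allowed, and vectors $v_1,\dots,v_N\in\mathbb{R}^d$. Let $\mat{G}(J,v)$ be the square matrix whose $k$th row is $v_k^T\mat{G}_{j_k}$, and define $\mat{B}(J,v)$ in the same way. For $\Lambda_j=\sum_{k:\,j_k=j}v_kv_k^T$ we have $\mat{L}(\Lambda)=\mat{B}(J,v)^T\mat{G}(J,v)$. Thus, (ii) with $\mat{P}=\mat{0}$ gives
\begin{equation}\label{eq:product}
\det\mat{G}(J,v)\,\det\mat{B}(J,v)\ge0\qquad\text{for all }v .
\end{equation}
Both determinants are linear in each $v_k$.

Let $J_0=(1,\dots,N)$. For $k\in T$ and any flux point $j$, let $J_{jk}$ be $J_0$ with its $k$th entry replaced by $j$; in particular, $J_{kk}=J_0$. Any $n\ge2$ entries of $J_{jk}$ include at least $n-1$ distinct points of $T$. By Definition~\ref{def:nondeg} and Rado's theorem, neither determinant vanishes identically for $J=J_{jk}$. Lemma~\ref{lem:sign} now gives constants $c_J>0$ such that
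\begin{equation}\label{eq:prop}
\det\mat{B}(J,v)=c_J\det\mat{G}(J,v),\qquad J=J_{jk}.
\end{equation}

\emph{Step 2: the flux weights.} Write $\mat{G}(v)=\mat{G}(J_0,v)$ and $\mat{B}(v)=\mat{B}(J_0,v)$. Define the $\mathbb{R}^d$-valued rational functions
\[
X_{jk}(v)=\mat{G}_j\mat{G}(v)^{-1}\bm{e}_k,\qquad Y_{jk}(v)=\mat{B}_j\mat{B}(v)^{-1}\bm{e}_k .
\]
By Cramer's rule, $y\cdot X_{jk}(v)=\det\mat{G}(J_{jk},v')/\det\mat{G}(v)$, where $v'$ is $v$ with $v_k$ replaced by $y$. The same formula holds for $Y_{jk}$ and $\mat{B}$. Therefore $X_{jk}\not\equiv0$, and~\eqref{eq:prop} gives
\begin{equation}\label{eq:XY}
Y_{jk}=c_{jk}X_{jk},\qquad c_{jk}=c_{J_{jk}}/c_{J_0}>0 .
\end{equation}

For $l\in T$, the derivative of $\mat{G}(v)^{-1}$ with respect to $v_l$ in the direction $y$ is
\begin{equation}\label{eq:deriv}
-\mat{G}(v)^{-1}\bm{e}_l\;y^T\mat{G}_l\mat{G}(v)^{-1}.
\end{equation}
Hence, the derivative of $X_{jk}$ is $-X_{jl}\,(y\cdot X_{lk})$, and that of $Y_{jk}$ is $-Y_{jl}\,(y\cdot Y_{lk})$. Differentiating~\eqref{eq:XY}, and using $X_{jl},X_{lk}\not\equiv0$, we obtain
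\[
c_{jl}\,c_{lk}=c_{jk}\qquad\text{for all $j$ and all }k,l\in T .
\]
Set $w_j=c_{j1}$, so that $c_{jk}=w_j/w_k$, and let $\mat{W}=\mathrm{diag}(w_1,\dots,w_N)$. Then~\eqref{eq:XY} reads $\mat{B}_j\mat{B}(v)^{-1}=w_j\mat{G}_j\mat{G}(v)^{-1}\mat{W}^{-1}$. Evaluating this at one generic $v$ produces a constant invertible matrix $\mat{C}$ with
\begin{equation}\label{eq:C}
\mat{B}_j=w_j\mat{G}_j\mat{C}\qquad\text{for all }j .
\end{equation}

\emph{Step 3: the norm is diagonal.} Fix an unknown $i$, and choose $k$ such that $\bm{e}_i^T\mat{G}(v)^{-1}\bm{e}_k\not\equiv0$. Apply (ii) with $\mat{P}=\bm{e}_i\bm{e}_i^T$, with $\Lambda_l=v_lv_l^T$ for $l\in T\setminus\{k\}$, and with all other tensors equal to zero. This gives~\eqref{eq:product} for the matrices $\mat{G}(v)$ and $\mat{B}(v)$ with their $k$th rows replaced by $\bm{e}_i^T$. By Lemma~\ref{lem:sign}, Cramer's rule, and~\eqref{eq:prop}, there is a constant $c\ge0$ such that
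\[
\bm{e}_i^T\mat{B}(v)^{-1}\bm{e}_k=c\,\bm{e}_i^T\mat{G}(v)^{-1}\bm{e}_k .
\]
From~\eqref{eq:C} we have $\mat{B}(v)^{-1}=\mat{C}^{-1}\mat{G}(v)^{-1}\mat{W}^{-1}$. With $H_i=cw_k$ and $\bm{\psi}^T=\bm{e}_i^T\mat{C}^{-1}-H_i\bm{e}_i^T$, the last identity becomes $\bm{\psi}^T\mat{G}(v)^{-1}\bm{e}_k\equiv0$. Differentiating by means of~\eqref{eq:deriv} gives
\[
\bigl(\bm{\psi}^T\mat{G}(v)^{-1}\bm{e}_l\bigr)\,(y\cdot X_{lk})\equiv0\qquad\text{for all }l\in T,\ y\in\mathbb{R}^d .
\]
Since $X_{lk}\not\equiv0$, we conclude that $\bm{\psi}=\bm{0}$. Thus $\mat{C}^{-1}=\mathrm{diag}(H_i)=:\mat{H}$, and $H_i>0$ because $\mat{C}$ is invertible. Equation~\eqref{eq:C} is now~\eqref{eq:SBP}.
\end{proof}

\begin{remark}
The determinants in Step~1 are the Grassmann tensors of multiview geometry. Hartley and Schaffalitzky~\cite{HS} recover generic projections from such a tensor, and Step~2 is a reconstruction of the same kind.
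\end{remark}

\begin{remark}
Condition (ii) survives the deletion of flux points (set $\Lambda_j=0$) and of unknowns (let $\rho_i\to\infty$). A stable scheme therefore satisfies SBP on each of its nondegenerate parts, even if it is degenerate as a whole. Moreover, adding a fixed penalty matrix to~\eqref{eq:flux} does not avoid (ii), as one sees by multiplying $\rho$ and $\Lambda$ by a large constant.
\end{remark}

\begin{remark}
Some rank condition is needed. Take $M=N=2$, $\mat{G}_j=\bm{e}_1\bm{e}_j^T$, $\mat{B}_1=\bm{e}_1(\bm{e}_1+\bm{e}_2)^T$, and $\mat{B}_2=\mat{G}_2$. Then $\mat{L}(\Lambda)$ is triangular with a positive diagonal, so the scheme is stable, but~\eqref{eq:SBP} fails.
\end{remark}

\section{Stability analysis of general interior penalties}\label{sec:penalty}

Penalties that depend on $\Lambda$, such as the BR2 and SIPG penalties of~\cite{YCH}, fall outside the form~\eqref{eq:flux}. To treat all penalties together, we construct a growing mode that has no jumps. We begin with a characterization of the integral by integration by parts.

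\begin{lemma}\label{lem:integral}
Let $r\ge0$ and $n\ge1$ be integers. Let $\mu$ be a linear functional such that
\[
\mu\bigl(\partial_k(\fnc{B}^r\lambda_0\lambda_k\phi)\bigr)=0\qquad\text{for all }\phi\in\poly{n-1},\quad 1\le k\le d .
\]
Then $\mu$ is a multiple of $\int_\kappa$ on $\fnc{B}^r\poly{n}$.
\end{lemma}

\begin{proof}
The space $\fnc{B}^r\poly{n}$ is spanned by the monomials $\lambda^\beta$ with $|\beta|=r(d+1)+n$ and all $\beta_j\ge r$. Let $\beta$ and $\beta'=\beta+e_k-e_0$ be two such indices, and put $\alpha=\beta+e_k$. Then $\lambda^\alpha\in\fnc{B}^r\lambda_0\lambda_k\poly{n-1}$, and
\[
\partial_k\frac{\lambda^\alpha}{\alpha!}=\frac{\lambda^\beta}{\beta!}-\frac{\lambda^{\beta'}}{\beta'!}.
\]
These moves and their inverses connect all the indices, so $\mu(\lambda^\beta)/\beta!$ is independent of $\beta$. The same is true of $\int_\kappa\lambda^\beta/\beta!=d!\,|\kappa|/(|\beta|+d)!$.
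\end{proof}

We call two elements \emph{neighbors} if they share a vertex; each element is its own neighbor. A \emph{jump-free pair} $(\fnc{U},\fnc{Q})$ consists of a continuous scalar function and a vector field with continuous normal component, both piecewise in $\poly{p}$.

\begin{lemma}\label{lem:pairs}
Let $p\ge1$, let $\kappa$ have no face on the boundary, and let $\fnc{F}\in\poly{2p-1}$ satisfy $\int_\kappa\fnc{F}=0$. There are $2^{d+1}d$ jump-free pairs $(\fnc{U}^l,\fnc{Q}^l)$, supported on the neighbors of $\kappa$, such that
\begin{equation}\label{eq:pairs}
\sum_l\fnc{U}^l\,\nabla\cdot\fnc{Q}^l=\sum_l\fnc{Q}^l\cdot\nabla\fnc{U}^l=
\begin{cases}\fnc{F}&\text{on }\kappa,\\ 0&\text{on every other element.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:integral} with $r=0$ and $n=2p-1$, and by duality,
\[
\fnc{F}=\sum_{k=1}^d\partial_k(\lambda_0\lambda_k\phi_k)\qquad\text{with }\phi_k\in\poly{2p-2}.
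\]
Fr\"oberg, Ottaviani, and Shapiro~\cite{FOS} proved that each element of $\poly{2n}$ is a combination of the $2^d$ polynomials $(1\pm x_1\pm\dots\pm x_d)^n$ with coefficients in $\poly{n}$. Taking $n=p-1$, we can write $\fnc{F}$ as a sum of $2^dd$ terms of the form $\partial_k(\fnc{Y}\fnc{Z})$, with $\fnc{Y}\in\lambda_0\poly{p-1}$ and $\fnc{Z}\in\lambda_k\poly{p-1}$.

For each term, take the two pairs $(\fnc{Y},\fnc{Z}t_k)$ and $(\fnc{Z},\fnc{Y}t_k)$ on $\kappa$. Together they contribute $\fnc{Y}\partial_k\fnc{Z}+\fnc{Z}\partial_k\fnc{Y}=\partial_k(\fnc{Y}\fnc{Z})$ to each of the two sums in~\eqref{eq:pairs}.

It remains to extend these pairs beyond $\kappa$. Consider the first. The vector $t_k$ is tangent to every face except $\{\lambda_0=0\}$ and $\{\lambda_k=0\}$, and $\fnc{Z}$ vanishes on the latter. Thus, the normal component of $\fnc{Z}t_k$ is nonzero only on $\gamma=\{\lambda_0=0\}$, where $\fnc{Y}$ vanishes. Let $\nu$ be the element across $\gamma$.

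Extend $\fnc{Y}$ continuously by assigning the value zero at all degree $p$ Lagrange points outside $\kappa$. The extension vanishes on $\nu$. Extend the vector field into $\nu$ with the same normal component on $\gamma$ and with zero normal component on the other faces, and set it to zero elsewhere. This is possible because the normal traces of $\poly{p}^d$ on the faces of a simplex are arbitrary polynomials of degree $p$~\cite{BBF}. On every element other than $\kappa$, one member of the pair now vanishes identically. The second pair is extended in the same way, with the indices $0$ and $k$ exchanged.
\end{proof}

In the next theorem the mesh is a simplicial complex on a torus, and the nodes of each element are affine images of one reference set. Color the elements with $\chi$ colors, so that distinct elements of the same color have no common neighbor. The number $\chi$ can be bounded in terms of $d$ and the shape regularity of the mesh.

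\begin{theorem}\label{thm:penalty}
Let $p\ge1$.
\begin{enumerate}
\item[(a)] Suppose that the reference nodes carry no nonnegative cubature rule of degree $2p-1$, and let $m=2^{d+1}d\chi$. Then there are SPD nodal coefficients for the $m$-component system~\eqref{eq:heat}, and a vector $\bm{u}\ne\bm{0}$, such that $e^t\bm{u}$ solves \emph{every} collocated scheme of degree $p$.
\item[(b)] Suppose that the reference nodes carry a positive cubature rule of degree $2p-1$, and that no nonzero element of $\poly{p}$ vanishes on them. Then there is a collocated scheme of degree $p$ that is stable for all $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Consider the nodal vectors of the mean-zero elements of $\poly{2p-1}$ on $\kappa$. By Gordan's theorem of the alternative, either one of them is strictly positive, or a nonzero, nonnegative vector is orthogonal to all of them. In the second case a multiple of that vector is a cubature rule of degree $2p-1$, which is excluded. Hence, each element has a mean-zero polynomial $\fnc{F}_\kappa\in\poly{2p-1}$ that is positive at all of its nodes.

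Apply Lemma~\ref{lem:pairs} to each $\fnc{F}_\kappa$. For each color and each index $l$, add the $l$th pairs of all elements of that color. No element belongs to the supports of two of the summands, so there are no cross terms. We obtain $m$ jump-free pairs, which we regard as the components of a single pair $(\fnc{U},\fnc{Q})$. At each node $x_i$ of each element $\kappa$,
\begin{equation}\label{eq:positive}
\fnc{U}(x_i)\cdot(\nabla\cdot\fnc{Q})(x_i)=\fnc{Q}(x_i):\nabla\fnc{U}(x_i)=\fnc{F}_\kappa(x_i)>0 .
\end{equation}

If two vectors satisfy $y\cdot z>0$, then the matrix
\[
\frac{zz^T}{y\cdot z}+\mat{I}-\frac{yy^T}{|y|^2}
\]
is SPD and maps $y$ to $z$. By~\eqref{eq:positive}, we can therefore choose SPD matrices with
\[
\Lambda_i\nabla\fnc{U}(x_i)=\fnc{Q}(x_i)\qquad\text{and}\qquad\rho_i\,\fnc{U}(x_i)=\nabla\cdot\fnc{Q}(x_i).
\]
Definition~\ref{def:colloc}, applied to $(e^t\fnc{U},e^t\fnc{Q})$, gives $\bm{r}(e^t\bm{u})=\mat{P}e^t\bm{u}$.

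(b) This part is known, and we recall the argument. Under the stated hypotheses, there are degree $p$ diagonal-norm SBP operators whose boundary matrices decompose into face cubatures~\cite{DHZ}. Coupling them by central SATs gives global operators $\mat{D}^{(a)}$ for which $\mat{H}\mat{D}^{(a)}$ is skew-symmetric. The scheme with $\bm{r}(\bm{u})=\sum_{a,b}\mat{D}^{(a)}\mat{\Lambda}_{ab}\mat{D}^{(b)}\bm{u}$ is collocated of degree $p$, and it does not increase $\bm{u}^T\mat{H}\mat{P}\bm{u}$.
\end{proof}

\begin{remark}
The instability in (a) becomes worse under refinement. Shrink the mesh by an integer factor $k$, and repeat it periodically together with its coefficients. The coefficients keep the same upper and lower bounds, while the mode grows like $e^{k^2t}$. Note also that $m$ depends on neither $p$ nor the mesh size.
\end{remark}

\begin{remark}
The use of a theorem of the alternative follows the dual characterization of diagonal stability by Barker, Berman, and Plemmons~\cite{BBP}. The additional point here is that the dual certificate can be chosen without jumps, so that no penalty acts on it.
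\end{remark}

Lemma~\ref{lem:pairs} also gives the corresponding statement for the scalar equation.

\begin{corollary}\label{cor:scalar}
Let~\eqref{eq:flux} be nondegenerate and stable, with flux points equal to the nodes. Let $\kappa$ have no face on the boundary. Suppose that the gradient and divergence are exact on the jump-free pairs supported on the neighbors of $\kappa$. Then the nodes of $\kappa$ carry a positive cubature rule of degree $2p-1$.
\end{corollary}

\begin{proof}
Apply~\eqref{eq:SBP} to the pairs in Lemma~\ref{lem:pairs} and add the results. This gives $\sum_{i\in\kappa}(H_i+w_i)\fnc{F}(x_i)=0$ for every mean-zero $\fnc{F}\in\poly{2p-1}$.
\end{proof}

\section{Stability analysis of the wave equation}\label{sec:wave}

For the wave equation, no assumption on the structure of the scheme is needed. Let $\mat{L}$ be any real square matrix. We think of it as an approximation of $-\Delta$ that includes all boundary terms and penalties, and we consider
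\begin{equation}\label{eq:waveh}
\mat{P}\frac{\diff^2\bm{u}}{\diff t^2}=-(\mat{L}+\mat{V})\bm{u}.
\end{equation}
We write $\mat{L}_X$ for the principal submatrix on a node set $X$.

\begin{theorem}\label{thm:wave}
The scheme~\eqref{eq:waveh} is stable if and only if, for each strongly connected component $C$ of $\mat{L}$, there is a positive diagonal matrix $\mat{H}_C$ such that $\mat{H}_C\mat{L}_C$ is symmetric positive semi-definite. In that case, every nonempty node set $X$ has a nonzero, nonnegative diagonal matrix $\mat{H}$ such that $\mat{H}\mat{L}_X$ is symmetric.
\end{theorem}

The first sentence of the theorem can be deduced from~\cite[Theorem~6.6]{AV}, because stability makes $\det(\mat{L}+\mathrm{diag}(z))$ a real stable polynomial. We give a direct proof along the lines of Section~\ref{sec:flux}.

\begin{proof}
Stability means that the spectrum of $\mat{P}^{-1}(\mat{L}+\mat{V})$ always lies in $[0,\infty)$. This spectrum is the union of the spectra on the components, so we may assume that $\mat{L}$ is irreducible. If $\mat{H}\mat{L}$ is symmetric positive semi-definite, then $\mat{P}^{-1}(\mat{L}+\mat{V})$ is self-adjoint and nonnegative in the inner product defined by $\mat{H}\mat{P}$. This proves sufficiency.

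Conversely, suppose that the scheme is stable, and let $\mat{Z}=\mathrm{diag}(z_i)$ be real. Taking $\mat{V}=\mat{Z}+\tau\mat{P}$ with $\tau$ large shows that $\mat{P}^{-1}(\mat{L}+\mat{Z})$ has real spectrum. Let $\mat{R}=(\mat{L}+\mat{Z})^{-1}$, where this exists. Then $\mat{R}\mat{P}$ has real spectrum, and by continuity this remains true for $\rho_i\ge0$.

Fix $j\ne k$. The entries $a_{jk}$ and $a_{kj}$ of the adjugate of $\mat{L}+\mat{Z}$ are affine in each $z_l$ and do not depend on $z_j$ or $z_k$. Choose the remaining $z_l$ so that their principal minor is nonzero, and take $z_j$ and $z_k$ large. Then $R_{jj}$ and $R_{kk}$ are positive. With $\rho_j=1/R_{jj}$, $\rho_k=1/R_{kk}$, and all other $\rho_i=0$, the matrix $\mat{R}\mat{P}$ has the eigenvalues
\[
1\pm\sqrt{\frac{R_{jk}R_{kj}}{R_{jj}R_{kk}}}\,.
\]
Hence $a_{jk}a_{kj}\ge0$ on a dense set, and therefore everywhere.

No entry of $\mat{R}$ vanishes identically. To see this, expand $\mat{R}=\sum_n(-\mat{Z}^{-1}\mat{L})^n\mat{Z}^{-1}$ for large $\mat{Z}$. A shortest path from $j$ to $k$ contributes a monomial in the $1/z_l$ to $R_{jk}$, and no other walk contributes the same monomial.

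Lemma~\ref{lem:sign} now gives $R_{jk}=c_{jk}R_{kj}$ with constants $c_{jk}>0$, where $c_{jj}=1$. Since $\partial R_{jk}/\partial z_l=-R_{jl}R_{lk}$, differentiation yields $c_{jl}c_{lk}=c_{jk}$. Thus $c_{jk}=H_k/H_j$ with $H_k=c_{1k}$. It follows that $\mat{H}\mat{R}$ is symmetric, and hence so is $\mat{H}\mat{L}$. The latter is positive semi-definite because the eigenvalues of $\mat{L}$ are nonnegative.

For the last claim, let $\rho_i\to\infty$ outside $X$. By continuity of the spectrum, the scheme with matrix $\mat{L}_X$ is stable. Choose a component $C$ of $\mat{L}_X$ whose rows vanish on $X\setminus C$, and extend $\mat{H}_C$ by zero.
\end{proof}

\section{Application to existing methods}\label{sec:methods}

\subsection{Nodal elements with boundary nodes}

Most nodal DG codes use node sets that have the same number of nodes on each vertex, edge, face, and interior as the equispaced Lagrange element~\cite{HW}. We call such sets \emph{standard}.

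\begin{corollary}\label{cor:standard}
Let $d\ge2$ and $p\ge2$. On any standard node set, every collocated scheme of degree $p$ is unstable for the system in Theorem~\ref{thm:penalty}(a). Every nondegenerate flux-form scheme with the exactness required in Corollary~\ref{cor:scalar} is unstable for the scalar equation.
\end{corollary}

\begin{proof}
We use the counting argument known from the study of Lobatto rules on the triangle~\cite{Helenbrook,Xu}. Exactly $\dim\poly{p-3}$ nodes satisfy $\lambda_0\lambda_1\lambda_2\ne0$, so some nonzero $\phi\in\poly{p-2}$ vanishes at all of them. The polynomial $\lambda_0\lambda_1\lambda_2\phi^2\in\poly{2p-1}$ vanishes at every node and has a positive integral. Hence, the nodes carry no rule of degree $2p-1$.
\end{proof}

For the six-node quadratic triangle, the mode in Theorem~\ref{thm:penalty} can be built from $\fnc{F}_\kappa=1-60\lambda_0\lambda_1\lambda_2$, which has mean zero and equals one at all six nodes.

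\subsection{Nodal elements with arbitrary nodes}

At low degree one can escape Corollary~\ref{cor:standard} by moving the $\dim\poly{p}$ nodes into the interior. The SBP-$\Omega$ operators used in~\cite{YCH} do this for $p\le4$. We now show that the remedy must eventually fail. Let $j_{d/2}$ be the first positive zero of the Bessel function $J_{d/2}$, and define
\[
\beta_d=\frac{4^d\,\Gamma(d/2+1)^2}{j_{d/2}^{\,d}},\qquad\text{so that}\qquad\beta_2=1.089\ldots,\quad\beta_3=1.246\ldots
\]
The following lemma is Yudin's bound for spherical designs~\cite{Yudin}, adapted to a weight on the simplex. We include the proof for completeness.

\begin{lemma}\label{lem:yudin}
Let $d\ge2$. A nonnegative rule with nodes in $\kappa$ that integrates $\poly{n}$ exactly against the weight $\fnc{B}^4$ has at least $(\beta_d-o(1))(n/2)^d/d!$ nodes as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the normalized measure on the sphere $S^d$, and let $E_k=k(k+d-1)$ be the eigenvalues of $-\Delta$ there. Let $\fnc{Z}(\theta)$ be the zonal harmonic of degree $\ell+1$ with $\fnc{Z}(0)=1$. Let $\theta_*$ be its first positive critical point, and let $\iota$ be the indicator of the cap $\{\theta<\theta_*\}$. The integral of $\fnc{Z}$ over the cap vanishes, so $z_*=\fnc{Z}(\theta_*)<0$. The function $\varphi=(\fnc{Z}-z_*)\iota$ is nonnegative and of class $C^1$, and its zonal Fourier multipliers satisfy
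\[
(E_k-E_{\ell+1})\varphi_k=E_{\ell+1}z_*\iota_k .
\]
Hence, the zonal convolution $K=\varphi*\iota/(\varphi_0\iota_0)$ has the properties
\[
K\ge0,\qquad |K_k|\le K_0=1,\qquad K_k\le0\ \text{ for }k>\ell,\qquad K(y,y)=1/\iota_0 .
\]
Its expansion converges uniformly, since $\varphi$ and $\iota$ are square-integrable.

The number $\cos\theta_*$ is the largest zero of the Jacobi polynomial $P_\ell^{(d/2,d/2)}$, so $\ell\theta_*\to j_{d/2}$ as $\ell\to\infty$~\cite[Section~8.1]{Szego}. The volume of the cap and the duplication formula for $\Gamma$ give
\begin{equation}\label{eq:cap}
\frac1{\iota_0}\sim\frac{2^{d+1}\,\Gamma(d/2+1)^2}{d!}\Bigl(\frac{\ell}{j_{d/2}}\Bigr)^d .
\end{equation}

Now take a rule with $N$ nodes. Lift it to $S^d$ by $\lambda_j=y_j^2$, dividing each weight equally among the sign changes. The result is a nonnegative measure $\nu$ with at most $2^{d+1}N$ atoms. It integrates polynomials of degree $2n+1$ exactly against $\omega\,\diff\sigma$, where $\omega$ is a constant multiple of $|y_0\cdots y_d|^9$.

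Fix $0<\varepsilon<1$. Choose a polynomial $\pi\ge0$, independent of $n$, with $\|\pi\omega-1\|_{L^2(\sigma)}\le\varepsilon$. For example, square a polynomial approximation of $(\omega+\delta)^{-1/2}$ with $\delta$ small. The measure $\nu'=\pi\nu$ has mass at least $1-\varepsilon$, and it has the same harmonics as $\pi\omega$ up to degree $\ell=2n+1-\deg\pi$. Therefore,
\[
\frac{(1-\varepsilon)^2}{2^{d+1}N\iota_0}\le\iint K\,\diff\nu'\,\diff\nu'\le\|\pi\omega\|_{L^2(\sigma)}^2\le(1+\varepsilon)^2 .
\]
The first inequality keeps only the diagonal terms and uses Cauchy--Schwarz. The second discards the degrees $k>\ell$ and uses $K_k\le1$. The lemma follows from~\eqref{eq:cap} on letting $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:nodes}
For $d\ge2$ and $\varepsilon>0$, there is a degree $p_0$ such that the following holds for all $p\ge p_0$. Let $X\ne\emptyset$ be the set of nodes in the interior of a simplex $\kappa$. Suppose that
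\begin{equation}\label{eq:bubble}
(\mat{L}_X\bm{u})_i=-\Delta\fnc{U}(x_i)\qquad\text{for all }x_i\in X\text{ and all }\fnc{U}\in\fnc{B}^2\poly{p-2d-2}.
\end{equation}
If~\eqref{eq:waveh} is stable, then $|X|\ge(\beta_d-\varepsilon)\dim\poly{p}$.
\end{theorem}

The functions in~\eqref{eq:bubble} belong to $\poly{p}$, and they vanish on $\partial\kappa$ together with their gradients. Thus,~\eqref{eq:bubble} holds for every nodal DG, flux reconstruction, or spectral collocation Laplacian of degree $p$, whatever its penalties and boundary conditions. A unisolvent set has an interior node once $p\ge d+1$. Consequently, \emph{for all large $p$, every such scheme with $\dim\poly{p}$ nodes per triangle or tetrahedron is unstable for the scalar wave equation~\eqref{eq:wave}, wherever the nodes are placed.}

\begin{proof}
Let $\mat{H}$ be given by the last part of Theorem~\ref{thm:wave}, and put $\mu(\fnc{F})=\sum_{x_i\in X}H_i\fnc{F}(x_i)$. Define $\fnc{E}(\fnc{U},\fnc{W})=\fnc{W}\Delta\fnc{U}-\fnc{U}\Delta\fnc{W}$. By the symmetry of $\mat{H}\mat{L}_X$ and by~\eqref{eq:bubble},
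\[
\mu\bigl(\fnc{E}(\fnc{U},\fnc{W})\bigr)=0\qquad\text{for all }\fnc{U},\fnc{W}\in\fnc{B}^2\poly{p-2d-2}.
\]
For $\fnc{U},\fnc{W}\in\fnc{B}^2\poly{p-2d-3}$, we apply this to both terms on the left of the identity
\[
\fnc{E}\bigl((t_k\cdot x)\fnc{U},\fnc{W}\bigr)-\fnc{E}\bigl(\fnc{U},(t_k\cdot x)\fnc{W}\bigr)=2\,\partial_k(\fnc{U}\fnc{W}).
\]
The products $\fnc{U}\fnc{W}$ span $\fnc{B}^4\poly{2p-4d-6}$. Lemma~\ref{lem:integral}, with $r=4$ and $n=2p-4d-7$, shows that $\mu=c\int_\kappa$ on $\fnc{B}^4\poly{n}$. We have $c>0$, because $\fnc{B}$ is positive on $X$ and $\mat{H}\ne\mat{0}$. The numbers $H_i\fnc{B}(x_i)^4/c$ are therefore the weights of a rule to which Lemma~\ref{lem:yudin} applies. Finally, $(n/2)^d/d!\sim\dim\poly{p}$.
\end{proof}

\subsection{Finite-difference boundary closures}

Diagonal-norm second-derivative operators of interior order $2q$ have boundary order $q$~\cite{MN}, whereas full-norm operators are more accurate there. We show that any such gain costs stability.

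Take the grid $x_i=i$, $i=0,1,2,\dots$, and suppose that the rows of $\mat{L}$ are
\[
(\mat{L}\bm{u})_i=-\sum_{|k|\le K}a_ku_{i+k},\qquad r\le i\le n,
\]
where $r\ge K$, $a_{-k}=a_k$, and $a_1\ne0$. The stencil has order exactly $2q$, which means that
\[
A(\xi):=\sum_ka_ke^{k\xi}=\xi^2+c\,\xi^{2q+2}+\mathrm{O}(\xi^{2q+4}),\qquad c\ne0 .
\]
The boundary rows $i<r$ involve only the nodes $0,\dots,r'$. The rows beyond $n$ are arbitrary.

\begin{theorem}\label{thm:barrier}
Let $q\ge3$ and $n\ge\max(r,r')+2K$. If the boundary rows are exact for $x^2,\dots,x^{q+2}$, then~\eqref{eq:waveh} is unstable.
\end{theorem}

These monomials satisfy both the homogeneous Dirichlet and the homogeneous Neumann condition. The hypothesis therefore covers closures of order $q+1$ or higher, with boundary conditions imposed strongly or by SATs of matching accuracy.

\begin{proof}
Suppose that the scheme is stable. Let $\mat{H}$ be given by the last part of Theorem~\ref{thm:wave} for $X=\{1,\dots,n\}$. Symmetry and $a_1\ne0$ imply that $H_i$ takes one value $h\ge0$ for $r\le i\le n$.

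Let $I=n-K$, and let $\fnc{U}$ and $\fnc{W}$ lie in the span of $x^2,\dots,x^{q+2}$. The rows $1,\dots,I$ of $\mat{L}_X$ are exact for these functions. The terms that couple two nodes $i,j\le I$ cancel by symmetry, and we are left with
\begin{equation}\label{eq:wronskian}
\sum_{i=1}^IH_i\,(\fnc{W}\fnc{U}''-\fnc{U}\fnc{W}'')(i)=h\,F(\fnc{U},\fnc{W}),
\end{equation}
where
\[
F(\fnc{U},\fnc{W})=\sum_{i\le I<j}a_{j-i}\bigl(\fnc{W}(i)\fnc{U}(j)-\fnc{U}(i)\fnc{W}(j)\bigr).
\]
For $(\fnc{U},\fnc{W})=(x^3,x^2)$, the left side is $4\sum_iH_i\,i^3>0$, so $h>0$. For the pairs $(x^{q+1},x^q)$ and $(x^{q+2},x^{q-1})$, the expression $\fnc{W}\fnc{U}''-\fnc{U}\fnc{W}''$ equals $2qx^{2q-1}$ and $6qx^{2q-1}$, respectively. Thus,~\eqref{eq:wronskian} gives
\begin{equation}\label{eq:three}
3F(x^{q+1},x^q)=F(x^{q+2},x^{q-1}).
\end{equation}

On the other hand, summing a geometric series yields
\[
F(e^{\xi x},e^{\eta x})=E(\xi+\eta)\,\frac{A(\xi)-A(\eta)}{\xi+\eta},\qquad E(\zeta)=\frac{\zeta\,e^{(I+1)\zeta}}{e^\zeta-1}.
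\]
Here $E(0)=1$, and the quotient equals
\[
\xi-\eta+c\sum_{a+b=2q+1}(-1)^b\xi^a\eta^b
\]
up to terms of higher degree. Differentiating at the origin, we find for $a+b=2q+1$ that
\[
F(x^a,x^b)=(a-b)E^{(2q)}(0)+c\,(-1)^b\,a!\,b! .
\]
The two sides of~\eqref{eq:three} therefore differ by
\[
c\,(-1)^q\bigl(3\,(q+1)!\,q!+(q+2)!\,(q-1)!\bigr)\ne0,
\]
which is a contradiction.
\end{proof}

\section{Summary and Conclusions}\label{sec:conclude}

We proved converses to the energy method for collocated discretizations with variable coefficients. For nondegenerate flux-form discretizations of anisotropic diffusion, and for irreducible discretizations of the wave equation, the absence of growing modes already implies SBP in a diagonal norm. For parabolic systems, the cubature condition that underlies~\cite{YCH} is necessary for any interior penalty to succeed, apart from the distinction between positive and nonnegative weights.

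The familiar costs of diagonal-norm SBP are therefore costs of stable collocation. Standard nodal simplices fail at every degree $p\ge2$, all sets of $\dim\poly{p}$ nodes on triangles and tetrahedra fail at high degree, and boundary closures for the wave equation are limited to half the interior order. A method that avoids these limits must leave the classes studied here. It can do so by projecting the coefficients or fluxes, as in~\cite{Chan}, or by adding dissipation that acts in the volume, as in~\cite{MA}.

Three questions are not settled here. For the scalar heat equation with penalties that depend on $\Lambda$, we do not know whether the cubature condition is necessary; Theorem~\ref{thm:penalty} uses a system. The degree $p_0$ in Theorem~\ref{thm:nodes} is not explicit. Finally, we have not estimated how large the variation of the coefficients must be before a given non-SBP scheme becomes unstable.

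\begin{thebibliography}{99}
\bibitem{AV} A. Al Ahmadieh, C. Vinzant, Determinantal representations and the image of the principal minor map, arXiv:2205.05267.
\bibitem{BBP} G. P. Barker, A. Berman, R. J. Plemmons, Positive diagonal solutions to the Lyapunov equations, Linear Multilinear Algebra 5 (1978).
\bibitem{BBF} D. Boffi, F. Brezzi, M. Fortin, \emph{Mixed Finite Element Methods and Applications}, Springer, 2013.
\bibitem{Chan} J. Chan, On discretely entropy conservative and entropy stable discontinuous Galerkin methods, J. Comput. Phys. 362 (2018).
\bibitem{DHZ} D. C. Del Rey Fern\'andez, J. E. Hicken, D. W. Zingg, Simultaneous approximation terms for multi-dimensional summation-by-parts operators, J. Sci. Comput. 75 (2018).
\bibitem{FOS} R. Fr\"oberg, G. Ottaviani, B. Shapiro, On the Waring problem for polynomial rings, Proc. Natl. Acad. Sci. USA 109 (2012).
\bibitem{GNO} J. Glaubitz, J. Nordstr\"om, P. \"Offner, Summation-by-parts operators for general function spaces, arXiv:2203.05479.
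\bibitem{HS} R. Hartley, F. Schaffalitzky, Reconstruction from projections using Grassmann tensors, Int. J. Comput. Vis. 83 (2009).
\bibitem{Helenbrook} B. T. Helenbrook, On the existence of explicit $hp$-finite element methods using Gauss--Lobatto integration on the triangle, SIAM J. Numer. Anal. 47 (2009).
\bibitem{HW} J. S. Hesthaven, T. Warburton, \emph{Nodal Discontinuous Galerkin Methods}, Springer, 2008.
\bibitem{HDZ} J. E. Hicken, D. C. Del Rey Fern\'andez, D. W. Zingg, Multidimensional summation-by-parts operators: general theory and application to simplex elements, SIAM J. Sci. Comput. 38 (2016).
\bibitem{KirbySherwin} R. M. Kirby, S. J. Sherwin, Aliasing errors due to quadratic nonlinearities on triangular spectral/$hp$ element discretisations, J. Eng. Math. 56 (2006).
\bibitem{KS} H.-O. Kreiss, G. Scherer, Finite element and finite difference methods for hyperbolic partial differential equations, in \emph{Mathematical Aspects of Finite Elements in Partial Differential Equations}, Academic Press, 1974.
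\bibitem{Kushel} O. Y. Kushel, Unifying matrix stability concepts with a view to applications, SIAM Rev. 61 (2019).
\bibitem{MA} K. Mattsson, M. Almquist, A solution to the stability issues with block norm summation by parts operators, J. Comput. Phys. 253 (2013).
\bibitem{MN} K. Mattsson, J. Nordstr\"om, Summation by parts operators for finite difference approximations of second derivatives, J. Comput. Phys. 199 (2004).
\bibitem{Rado} R. Rado, A theorem on independence relations, Quart. J. Math. 13 (1942).
\bibitem{Ranocha} H. Ranocha, Convergence of entropy-conservative summation-by-parts discretizations to smooth solutions of hyperbolic conservation laws, arXiv:2607.27049.
\bibitem{Svard} M. Sv\"ard, On coordinate transformations for summation-by-parts operators, J. Sci. Comput. 20 (2004).
\bibitem{SN} M. Sv\"ard, J. Nordstr\"om, Review of summation-by-parts schemes for initial-boundary-value problems, J. Comput. Phys. 268 (2014).
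\bibitem{Szego} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed., American Mathematical Society, 1975.
\bibitem{WV} F. D. Witherden, P. E. Vincent, An analysis of solution point coordinates for flux reconstruction schemes on triangular elements, J. Sci. Comput. 61 (2014).
\bibitem{WDZ} Z. A. Worku, D. C. Del Rey Fern\'andez, D. W. Zingg, Convergence of entropy-stable continuous summation-by-parts discretizations of symmetric hyperbolic conservation laws, arXiv:2603.18369.
\bibitem{Xu} Y. Xu, On Gauss--Lobatto integration on the triangle, arXiv:1007.4848.
\bibitem{YCH} J. Yan, J. Crean, J. E. Hicken, Interior penalties for summation-by-parts discretizations of linear second-order differential equations, arXiv:1612.08106.
\bibitem{Yudin} V. A. Yudin, Lower bounds for spherical designs, Izv. Math. 61 (1997).
\end{thebibliography}

\end{document}
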